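\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Triply Periodic Minimal Surfaces in a Prism\\ and the Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract.}
We give a short proof of the existence and embeddedness of the triply periodic
minimal surfaces of Fujimori and Weber. One application of Hopf's lemma solves
the period problem for both sign patterns and every rectangular torus, and also
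confines the fundamental patch to its prism. The patch is embedded because its
horizontal sections are graphs.

\section{Introduction}

A minimal surface in $\R^3$ is {\em triply periodic} if a lattice of rank three
acts on it by translations. We are concerned with complete embedded examples
that are assembled by reflections from one patch in a vertical triangular prism.

The oldest such surfaces are due to Schwarz \cite{schw} and Neovius \cite{neo}.
Schoen \cite{sch} enlarged the list, and Karcher \cite{ka} established Schoen's
examples by conjugating Plateau solutions. Fujimori and Weber \cite{fw} placed
many of these surfaces, and several new ones, in a common framework where the
patch is parametrized by a strip. Their main result says that the period problem
can be solved when each boundary curve has two corners per period, and that the
resulting surfaces are embedded (Theorems 7.1, 7.2 and 9.1 in the arXiv version,
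whose numbering we use). The proof rests on a Schwarz-Christoffel formula. It
uses mapping properties of the Weierstrass $\zeta$-function when the two
exponents have equal signs, extremal length when they have opposite signs, and
theorems of Rad\'o, Nitsche and Krust for embeddedness. We know of no later
simplification.

The proof given here needs none of these tools. The argument of the Gauss map is
a harmonic function whose boundary values are step functions, and we take it as
the definition of the surface. Two observations then suffice. First, the
coordinate normal to a face of the prism can be minimal only along edges that
belong to that face (Lemma \ref{lem:min}). This gives the signs of the period
at both ends of the parameter interval, and it keeps the patch in the prism.
Second, the tangents of a horizontal section stay in a half circle, so the
section is a simple arc (Lemma \ref{lem:inj}). The outcome is Corollary
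\ref{cor:main}. It provides a surface for every rectangular torus, which for
opposite signs was a numerical observation in \cite{fw}.

Two further parts cover the remaining scope of the theorems in \cite{fw}, and
Corollary \ref{cor:main} does not depend on them. Section \ref{sec:obtuse} treats
obtuse angles, which do not occur for reflection groups. There we find that
Theorem 7.1 of \cite{fw} needs a restriction on the exponents, and we determine
the sharp one. Section \ref{sec:higher} extends the embeddedness proof to the
families of higher genus. As in \cite{fw}, we do not prove that their period
problems have solutions.

The families, their Weierstrass data and the use of the intermediate value
theorem come from \cite{fw}. Reading a Schwarz-Christoffel formula as a boundary
value problem for $\arg f'$ is classical \cite{dt}; see \cite{bc} for more
general periodic polygons. The harmonic tangent angle of horizontal sections goes
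back to Shiffman \cite{shi}, and Hoffman and McCuan \cite{hm} use it to prove
embeddedness. The boundary maximum principle has been used before to find the
sign of a period, for instance in \cite{cm}. Related free boundary surfaces in
tetrahedra were obtained by conjugation by Smyth \cite{smy} and Choe \cite{choe};
in Choe's work, too, the absence of obtuse angles keeps the surface inside.

\section{The Argument of the Gauss Map}

Fix $h>0$, and let $Z=\{z=x+iy: 0<y<h\}$ and $\tau=2ih$.

\begin{definition}
{\em Step data} are two real $1$-periodic step functions $\varphi_0$ and
$\varphi_1$ on the lower and upper boundary line of $Z$. We require that there is
at least one jump, and that all jumps have absolute value less than $\pi$. The
jump points are the {\em corners}. They divide the two lines into closed
{\em edges}; a line without corners is a single edge.
\end{definition}

Let $\varphi$ be the unique bounded harmonic function on $Z$ with these boundary
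values. It is $1$-periodic. Choose $\rho$ so that $\rho+i\varphi$ is holomorphic,
and put
\[
G=e^{\rho+i\varphi}.
\]
By Schwarz reflection, $\rho+i\varphi$ extends holomorphically across the
interior of each edge. At a corner $z_0$ with jump $\delta$, define the
{\em exponent} to be $\kappa=-\delta/\pi$ on the lower line and
$\kappa=\delta/\pi$ on the upper line. Reflecting $\varphi-\kappa\arg(z-z_0)$
gives
\begin{equation}\label{eq:local}
G(z)=(z-z_0)^{\kappa}g(z),\qquad g\text{ holomorphic near $z_0$},\quad g(z_0)\ne0 .
\end{equation}
In particular, as $z\to z_0$ vertically, $\varphi$ tends to the average of its two
adjacent boundary values.

The mean $\int_0^1\varphi\,dx$ is an affine function of $y$ with slope
$\int_0^1\rho_x\,dx$. So $G$ is $1$-periodic exactly when $\varphi_0$ and
$\varphi_1$ have the same mean.

The next proposition serves only to identify our surfaces with those of
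\cite{fw}. Let $\vartheta$ be the odd Jacobi theta function of the lattice
$\langle1,\tau\rangle$. It is entire, is real on $\R$, has simple zeros at the
lattice points and no others, and satisfies $\vartheta(z+1)=-\vartheta(z)$ and
$\vartheta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\vartheta(z)$.

\begin{proposition}\label{prop:theta}
Up to constant factors, the functions $G$ that arise from step data with equal
means are exactly the nonconstant products
\[
H(z)=\prod_i\vartheta(z-p_i)^{a_i}\prod_j\vartheta(z-q_j)^{b_j},
\qquad \sum_i a_i=\sum_j b_j=0 .
\]
Here $p_i\in\R$ and $q_j\in\R+ih$ are the corners in one period, and
$a_i,b_j\in(-1,1)$ are their exponents.
\end{proposition}

\begin{proof}
The listed properties give $\arg\vartheta(x\pm ih)=\mp\pi x+\text{const}$. As the
exponents on each line add up to zero, $\arg H$ is constant along every edge and
$\log H$ is $1$-periodic. Hence $H$ arises from step data with equal means and
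with the given corners and exponents. Any two such data differ by one constant on
each line, and the two constants coincide because the means are equal. So the
corresponding functions $G$ differ by a constant factor.
\end{proof}

\begin{remark}
This contains the Schwarz-Christoffel formula of \cite[Proposition 2.3]{fw}. If
$f$ maps $Z$ conformally and equivariantly onto a periodic polygon, then $f'$ is
periodic, and $\arg f'$ is the bounded harmonic extension of the directions of
the sides. Thus $f'$ is a multiple of $H$. Conversely, a primitive of $H$ is an
equivariant immersion that maps edges to straight segments.
\end{remark}

\section{Minimal Surfaces Defined by Step Data}

From now on, $\varphi_0$ and $\varphi_1$ are even and have the same mean $m$.
Then $\varphi$ is even in $x$, and we normalize $\rho$ to be odd in $x$. Being
also periodic, $\rho$ vanishes for $x\in\frac12\Z$.

Take the Weierstrass representation with Gauss map $G$ and height differential
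$dz$. After a quarter turn about the vertical axis, it is the conformal minimal
immersion $X=(F,x):Z\to\C\times\R$ with
$dF=\frac i2\big(\overline{dz/G}-G\,dz\big)$, that is,
\begin{equation}\label{eq:F}
F_x=-ie^{i\varphi}\sinh\rho,\qquad F_y=e^{i\varphi}\cosh\rho .
\end{equation}
The function $F$ is harmonic. It extends continuously to $\overline Z$ by
\eqref{eq:local}, because $|\kappa|<1$. Since $F_x$ is odd and periodic in $x$,
$F$ is even and periodic. Thus the patch $X(\overline Z)$ is invariant under the
vertical unit translation and under reflection in the plane of height $0$.

Define the {\em conormal} of an edge as $\nu=e^{i\varphi}$ on the lower line and
$\nu=-e^{i\varphi}$ on the upper line. By \eqref{eq:F}, along the edge $F_x$ is
orthogonal to $\nu$, and the inward derivative of $X$ is $(\nu\cosh\rho,0)$. So
the edge is mapped into a vertical plane with normal $\nu$, which the patch meets
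at a right angle.

We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product on $\C$.
Recall Hopf's lemma \cite[Lemma 3.4]{gt}: if a nonconstant harmonic function is
minimal at a point of a straight piece of the boundary, up to which it is smooth,
then its inward derivative there is positive.

\begin{lemma}\label{lem:min}
Let $n$ be a unit vector such that every conormal $\nu\ne n$ satisfies
$\langle\nu,n\rangle\le0$. Then $u=\langle F,n\rangle$ has a minimum on
$\overline Z$, and attains it only on edges with conormal $n$.
\end{lemma}

\begin{proof}
The minimum exists by periodicity. As $\varphi$ is not constant, neither is $u$,
by \eqref{eq:F}. This rules out interior points. Inside an edge with $\nu\ne n$,
the inward derivative of $u$ is $\langle\nu,n\rangle\cosh\rho\le0$, so Hopf's
lemma rules out these points too.

There remain the corners between two edges with conormals $\nu,\nu'\ne n$. These
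vectors are linearly independent, so $\langle\nu+\nu',n\rangle<0$. On the
vertical segment issuing from the corner, the direction of the inward derivative
of $F$ tends to that of $\nu+\nu'$ as we approach the corner. Hence $u$ strictly
decreases as we leave the corner along this segment.
\end{proof}

\begin{lemma}\label{lem:inj}
Suppose that
\begin{equation}\label{eq:half}
\text{on each vertical segment of $Z$, $\varphi$ stays in some interval
$[\sigma,\sigma+\pi]$.}
\end{equation}
Then $X$ is injective on $\overline Z$.
\end{lemma}

\begin{proof}
Different vertical segments are mapped to different heights. On a fixed one,
\[
\partial_y\im(e^{-i\sigma}F)=\sin(\varphi-\sigma)\cosh\rho\ge0 .
\]
This expression is real analytic in $y$. If its zeros are isolated,
$\im(e^{-i\sigma}F)$ is strictly increasing on the closed segment. Otherwise
$\varphi$ is constant on the segment, and $F$ runs along a line with positive
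speed.
\end{proof}

\section{Triangles and the Basic Examples}\label{sec:basic}

Fix $\alpha,\beta\in(0,\pi)$ with $\gamma=\alpha+\beta-\pi>0$. The vectors
\[
n_A=1,\qquad n_B=e^{i\alpha},\qquad n_C=e^{-i\beta}
\]
are the inner normals of a triangle with sides $A,B,C$. Its angles are
$\pi-\alpha$ between $A$ and $B$, $\pi-\beta$ between $A$ and $C$, and $\gamma$
between $B$ and $C$. We consider step data whose conormals are exactly these
three vectors, and speak of $A$-, $B$- and $C$-edges.

\begin{definition}
The {\em period condition} holds if, for each $W\in\{A,B,C\}$, the function
$\langle F,n_W\rangle$ has the same value $d_W$ on all $W$-edges.
\end{definition}

\begin{proposition}\label{prop:triangle}
If the period condition holds, the three half planes
$\langle\cdot,n_W\rangle\ge d_W$ intersect in a nondegenerate triangle $\Delta$.
\end{proposition}

\begin{proof}
Translate so that $d_B=d_C=0$; the claim is then $d_A<0$. Apply Green's formula
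on $Z/\Z$, where the corners contribute nothing by \eqref{eq:local}. It gives
\[
0<\iint|\nabla F|^2=-d_A\int_{\text{$A$-edges}}\cosh\rho\,dx .\qedhere
\]
\end{proof}

We now introduce the main family. Let $c\in\{0,\frac12\}$. Let $I$ be the interval
of length $\lambda$ centered at $0$, and $J$ the interval of length $\mu$ centered
at $c$. Set
\begin{equation}\label{eq:data}
\varphi_0=\begin{cases}0&\text{on }I+\Z,\\ \alpha&\text{elsewhere,}\end{cases}
\qquad
\varphi_1=\begin{cases}\pi&\text{on }J+\Z,\\ \pi-\beta&\text{elsewhere.}\end{cases}
\end{equation}
The means agree exactly when $\alpha\lambda+\beta\mu=\gamma$. So the admissible
lengths are
\[
\lambda=t\gamma/\alpha,\qquad \mu=(1-t)\gamma/\beta,\qquad 0\le t\le1,
\]
and both are less than $1$. The maximum principle gives $0<\varphi<\pi$, so
\eqref{eq:half} holds with $\sigma=0$.

The $A$-edges are $I$, $J+ih$ and their integer translates. The rest of the lower
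line consists of $B$-edges, and the rest of the upper line of $C$-edges. As $F$ is
periodic, the period condition is automatic for $B$ and $C$.

For $t=0$ or $t=1$, one of $I$ and $J$ disappears, and the condition is automatic
for $A$ as well. These are the basic examples of \cite[Section 4]{fw}, among them
the P and H surfaces of Schwarz.

\section{Two Corners on Each Boundary Line}

For $0<t<1$, Proposition \ref{prop:theta} shows that $G$ is a constant multiple of
\[
\left(\frac{\vartheta(z-p)}{\vartheta(z+p)}\right)^{a}
\left(\frac{\vartheta(z-q)}{\vartheta(z+\bar q)}\right)^{b},
\qquad a=-\frac\alpha\pi,\quad p=\frac\lambda2,\quad \im q=h,
\]
with $b$ and $\re q$ as follows.
\begin{center}
\begin{tabular}{l|ccc}
Signs of the exponents & $c$ & $b$ & $\re q$\\ \hline
equal    & $0$   & $-\beta/\pi$ & $\mu/2$\\
opposite & $1/2$ & $\beta/\pi$  & $(1-\mu)/2$
\end{tabular}
\end{center}
These are the two cases of \cite[Section 7]{fw}, and
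$\alpha\lambda+\beta\mu=\gamma$ is the linear relation between $p$ and $q$ imposed
there. We treat both cases at once.

With $u=\re F$, the period condition is the vanishing of
\[
P(t)=u(c+ih)-u(0).
\]
Integrate \eqref{eq:F} along the path $0\to ih/2\to c+ih/2\to c+ih$. Since
$\rho=0$ on its vertical parts,
\begin{equation}\label{eq:P}
\begin{split}
P(t)={}&\int_0^{h/2}\cos\varphi(iy)\,dy+\int_{h/2}^h\cos\varphi(c+iy)\,dy\\
&+\int_0^c(\sin\varphi\,\sinh\rho)(x+ih/2)\,dx .
\end{split}
\end{equation}
The boundary values depend continuously on $t$ in $L^1(\R/\Z)$. Hence $\varphi$
and $\rho$ depend continuously on $t$, locally uniformly in $Z$. By dominated
convergence, $P$ is continuous on the closed interval $[0,1]$.

\subsection{Acute and right angles}

\begin{theorem}\label{thm:period}
Let $\alpha,\beta\ge\pi/2$ and $c\in\{0,\frac12\}$. For every $h>0$, the period
condition holds for some $t\in(0,1)$.
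\end{theorem}

\begin{proof}
Since $\cos\alpha\le0$ and $\cos\beta\le0$, Lemma \ref{lem:min} applies with
$n=n_A$. For $t=0$, the only $A$-edges are $J+ih$ and its translates. So $u$ is
minimal at $c+ih$ and not at $0$, which means $P(0)<0$. For $t=1$, the only
$A$-edges are $I$ and its translates, and so $P(1)>0$. Hence $P$ has a zero in
between.
\end{proof}

This covers every reflection triangle, for which $|a|=1-1/r$ and $|b|=1-1/s$ with
integers $r,s\ge2$.

\subsection{An obtuse angle}\label{sec:obtuse}

Theorems 7.1 and 7.2 of \cite{fw} are stated for all $0<|a|,|b|<1$. Of course
$\pi-\alpha$ and $\pi-\beta$ are angles of one triangle only if $|a|+|b|>1$,
which is our assumption $\gamma>0$. The next theorem settles the cases not yet
covered.

\begin{theorem}\label{thm:obtuse}
Let $\min(\alpha,\beta)<\pi/2$ and $c\in\{0,\frac12\}$. For all sufficiently small
$h$, the period condition holds for some $t\in(0,1)$. For all sufficiently large
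$h$, it holds for no such $t$.
\end{theorem}

\begin{proof}
Replacing $\varphi(z)$ by $\pi-\varphi(c+ih-z)$ exchanges $\alpha$ with $\beta$
and $t$ with $1-t$. It replaces $u(z)$ by $u(c+ih-z)$, and so reverses the sign of
$P$. For the first claim it therefore suffices to show, for arbitrary $\alpha$
and $\beta$, that $P(0)<0$ when $h$ is small.

Let $t=0$. The harmonic function $\varphi-\alpha-(\pi-\alpha)y/h$ is bounded by
$\pi$ and has boundary values zero for $|x-c|<\mu/2$. As $h\to0$, it thus tends
to zero uniformly on the segment $x=c$, and
\[
\frac{u(c+ih)-u(c)}h\longrightarrow
\int_0^1\cos\big(\alpha+(\pi-\alpha)s\big)\,ds=-\frac{\sin\alpha}{\pi-\alpha}<0 .
\]
If $c=0$, we are done. If $c=\frac12$, consider $\rho$ on
$[0,\frac12]\times[0,h]$. It vanishes on the vertical sides and satisfies
$\rho_y=0$ on the horizontal sides, except at the single corner $q$, where it
tends to $-\infty$. The maximum principle and Hopf's lemma give $\rho\le0$. Hence
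$u(c)-u(0)=\sin\alpha\int_0^c\sinh\rho(x)\,dx\le0$, and again $P(0)<0$.

For the second claim we may assume $\alpha<\pi/2$. We have
\[
\varphi=m+\sum_{k\ge1}
\frac{A_k\sinh2\pi k(h-y)+B_k\sinh2\pi ky}{\sinh2\pi kh}\,\cos2\pi kx
\]
with $|A_k|,|B_k|\le2\pi$, and $\rho$ is the conjugate sine series. For
$1\le y\le h-1$, both $\varphi-m$ and $\rho$ are therefore
$O(e^{-2\pi y}+e^{-2\pi(h-y)})$, uniformly in $t$ and $h$. Now \eqref{eq:P} gives
$P(t)=h\cos m+O(1)$. Since $0\le m\le\alpha$, this is positive for all $t$ once
$h$ is large.
\end{proof}

Thus the one-parameter family of solutions in \cite[Theorem 7.2]{fw} exists for
every triangle. The assertion of \cite[Theorem 7.1]{fw}, that there is a solution
for every $\tau$, is true exactly when $|a|,|b|\ge\frac12$ and $|a|+|b|>1$.

\section{Higher Genus}\label{sec:higher}

We check \eqref{eq:half} for the two families of \cite[Section 8]{fw}. The period
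condition is not needed for this.

\subsection{Surfaces with spouts}

Here there may be any number of corners, but each boundary line carries at most
two conormals. Rename the sides, and reflect the patch if necessary, so that the
lower line has only $A$- and $B$-edges and the upper line only $A$- and $C$-edges.
As the jumps are smaller than $\pi$, we may take $\varphi_0\in\{0,\alpha\}$, and
then $\varphi_1\in\{\pi-\beta,\pi\}+2\pi k$ for a fixed integer $k$. Equality of
the means forces $k=0$. So $0<\varphi<\pi$, as before.

\subsection{Surfaces of Neovius type}

Here $\varphi_0$ is as in \eqref{eq:data}. For some $0<\xi_1<\xi_2<\frac12$, the
function $\varphi_1$ takes the values $\alpha-\pi$, $\pi-\beta$ and $\pi$ on
$(0,\xi_1)$, $(\xi_1,\xi_2)$ and $(\xi_2,\frac12)$. These intervals belong to
edges of type $B$, $C$ and $A$. Denote the two jumps by $\delta_1,\delta_2>0$.

\begin{lemma}\label{lem:neovius}
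Data of Neovius type satisfy \eqref{eq:half}.
\end{lemma}

\begin{proof}
The substitution $\varphi(x,y)\mapsto\alpha-\varphi(\frac12-x,y)$ preserves this
class of data, with $\pi-\gamma$ in place of $\beta$. So it is enough to consider
a fixed $x\in[0,\frac14]$.

Let $\psi$ be the bounded harmonic function on $Z$ that vanishes on the lower line
and equals the periodic extension of $\frac12-s$, $0<s<1$, on the upper line. It
is odd and periodic in $s$, and the maximum principle gives
\begin{equation}\label{eq:psi}
0\le\psi(s,y)\le(\tfrac12-s)\,y/h\qquad\text{for }0\le s\le\tfrac12 .
\end{equation}
For $0<\xi<\frac12$, comparison of boundary values shows that
\[
\omega_\xi=(1-2\xi)\,y/h-\psi(\xi+x,y)-\psi(\xi-x,y)
\]
is the harmonic measure of the set $(\xi,1-\xi)+\Z+ih$. In particular,
$0\le\omega_\xi\le y/h$.

If $\xi\le x$, then \eqref{eq:psi} and oddness give
$h\omega_\xi/y\ge\frac12+x-\xi\ge2\xi$. If $\xi>x$, regard
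$\psi(\xi+x,y)+\psi(\xi-x,y)$ as a bounded harmonic function of $(\xi,y)$ on
$(x,\frac12)\times(0,h)$. Its boundary values are $\psi(2x,y)\ge0$ on the left
side, $1-2\xi$ on the top, and zero elsewhere. So it is nonnegative, and
$h\omega_\xi/y\le1-2\xi$. In both cases, $h\omega_\xi/y$ stays in an interval of
length $1-2\xi$ as $y$ varies.

Separating the contributions of the two boundary lines, write
$\varphi=(1-y/h)f+(y/h)g$, where $0\le f\le\alpha$ and
\[
g=\alpha-\pi+\sum_{j=1}^2\delta_j\,h\omega_{\xi_j}/y\ \in\ [\alpha-\pi,\pi].
\]
As $y$ varies, $g$ stays in an interval of length
\[
\sum_{j=1}^2\delta_j(1-2\xi_j)=m-(\alpha-\pi)\le\pi .
\]
Put $\sigma=\min(0,\inf_y g)$. Then $[\sigma,\sigma+\pi]$ contains all values of
$g$, and it contains $[0,\alpha]$ because $\alpha-\pi\le\sigma\le0$. Hence it
contains all values of $\varphi$ on the segment.
\end{proof}

\begin{remark}
The route through Krust's theorem, indicated in \cite{fw} for all families, does
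not apply directly to this one. Over $[0,\frac12]\times[0,h]$, the Gauss image
contains both poles, while $\arg G$ sweeps out an angle $2\pi-\alpha>\pi$. So it
lies in no hemisphere, and the conjugate patch is not a graph.
\end{remark}

\section{Embeddedness}

Suppose now that the angles of the triangle are of the form $\pi/k$ with integers
$k\ge2$. Then the reflections in the faces of the prism $\Delta\times\R$ generate
a discrete group $\Gamma$, which contains two independent horizontal
translations. Each orbit of $\Gamma$ meets the closed prism exactly once, and the
stabilizer of a point of the prism is generated by the reflections in the faces
through that point \cite[Section 4.8]{hum}.

\begin{theorem}\label{thm:embedded}
If the step data satisfy the period condition and \eqref{eq:half}, then
$\Gamma\cdot X(\overline Z)$ is a complete embedded triply periodic minimal
surface. In particular, this applies to every solution of the period condition in
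the families of Sections \ref{sec:basic}--\ref{sec:higher}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:inj}, the patch does not intersect itself. No angle of $\Delta$
is obtuse, so Lemma \ref{lem:min} applies to each $n_W$. It gives
$\langle F,n_W\rangle\ge d_W$, with equality exactly on the $W$-edges. Thus the
patch lies in the prism, and meets each face exactly in the edges that belong to
it. Consequently, its images under $\Gamma$ meet only in common edges and
corners.

Along an edge, the two adjacent copies join analytically by Schwarz reflection.
At a corner $z_0$ where the faces make the angle $\pi/k$, the exponent is
$\pm(1-1/k)$. In the coordinate $w=(z-z_0)^{1/k}$ we have $dz=kw^{k-1}dw$. By
\eqref{eq:local}, the forms $G\,dz$ and $dz/G$ are then holomorphic at $w=0$, and
one of them does not vanish there. So $X$ extends to a regular minimal disk, in
which the patch occupies a sector of angle $\pi/k$. By Schwarz reflection, the
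$2k$ sectors of this disk are the $2k$ copies that meet at the corner.

The union is therefore a smooth embedded minimal surface. It is connected,
because every face contains an edge. It is a locally finite union of closed sets,
hence closed in $\R^3$ and complete. Finally, it is invariant under the
translations in $\Gamma$ and under the vertical unit translation.
\end{proof}

Theorems \ref{thm:period} and \ref{thm:embedded} together give the main result.

\begin{corollary}\label{cor:main}
Let $\pi/r$ and $\pi/s$ be two of the angles of a triangle of type $(2,3,6)$,
$(2,4,4)$ or $(3,3,3)$. Let $a=-(1-1/r)$, and let $b=\pm(1-1/s)$ with either
sign. For every $\tau\in i\R^+$ there are $p\in(0,\frac12)$ and
$q\in(0,\frac12)+\tau/2$ such that the Gauss map
\[
G(z)=\left(\frac{\vartheta(z-p)}{\vartheta(z+p)}\right)^{a}
\left(\frac{\vartheta(z-q)}{\vartheta(z+\bar q)}\right)^{b}
\]
and the height differential $dz$ define an embedded patch in a prism over such a
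triangle. Reflections in the faces of the prism extend the patch to a complete
embedded triply periodic minimal surface.
\end{corollary}

\begin{proof}
Use the data \eqref{eq:data} with $\alpha=\pi|a|$, $\beta=\pi|b|$, $h=\tau/2i$,
and the value of $c$ given by the sign of $b$. The displayed product has modulus
$1$ on the imaginary axis. So it differs from our normalized $G$ by a unimodular
factor, which only rotates the surface.
\end{proof}

\end{document}
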